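\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{example}[thm]{Example}
\newtheorem*{claim*}{Claim}

\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NIP}{\operatorname{NIP}}
\newcommand{\IP}{\operatorname{IP}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\st}{\operatorname{st}}

\begin{document}

\title{Externally definable subgroups and the Engel problem in NIP theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
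We prove that every $n$-Engel group definable in an $\NIP$ theory is nilpotent. No local or residual finiteness is assumed. This extends the corresponding theorem for stable groups and confirms a conjecture of d'Elb\'ee, Davoust and Tindzogho Ntsiri. The proof takes place in the Shelah expansion of a model by its externally definable sets. We also show that the Fitting subgroup of an $\NIP$ group is always externally definable, whereas naming $G^{00}$ can destroy $\NIP$ even in finite dp-rank. The latter answers a question of Chernikov, Pillay and Simon.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the extension of stable group theory to $\NIP$ theories, and the part that externally definable sets play in it. Chernikov, Pillay and Simon \cite{CPS} showed that definable amenability and the connected components of an $\NIP$ group do not change when the externally definable sets are added to the language. They used this to study the topological dynamics of definable groups. Here we use the same expansion for an algebraic question, the Engel problem, and solve that problem for all $\NIP$ groups.

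We first recall the background. A group is \emph{$n$-Engel} if it satisfies the identity $[x,y,\ldots,y]=1$, with $n$ copies of $y$. The Engel problem asks whether every finitely generated $n$-Engel group is nilpotent. It is open in general. The answer is positive for $n\leq4$, and for groups which are solvable, linear or residually finite; see the survey \cite{Tra}. It is also positive under suitable chain conditions, by a method going back to Baer \cite{Baer}. In particular, the work of Derakhshan and Wagner on groups with the descending chain condition on centralizers shows that stable $n$-Engel groups are nilpotent \cite{DW,Wag99}.

In an $\NIP$ theory every uniformly definable family of sets has finite VC-dimension, but chains of centralizers may be infinite. Baer's method starts from a maximal intersection of two nilpotent subgroups, and such an intersection need no longer exist. Recently d'Elb\'ee, Davoust and Tindzogho Ntsiri proved that $\NIP$ nilrings of bounded index are nilpotent, and conjectured that $\NIP$ $n$-Engel groups are locally nilpotent \cite[Section 1.1]{DDT}. Our main result is the conjecture, with nilpotence as the conclusion.

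\begin{thm*}[\ref{thm: main}]
Every $n$-Engel group definable in an $\NIP$ theory is nilpotent.
\end{thm*}

Equivalently, an $n$-Engel group which is not nilpotent has the independence property in the pure language of groups. This applies to any counterexample to the Engel problem, however it is constructed.

Part of what the chain condition provides can be recovered by enlarging the language. A subset of a model $M$ is \emph{externally definable} if it is the trace on $M$ of a set definable in an elementary extension. The structure $M^{\ext}$ has a predicate for each such set.

\begin{fact}[\cite{She}]\label{fac: Shelah}
If $M$ is $\NIP$, then the theory of $M^{\ext}$ is $\NIP$ and eliminates quantifiers. Consequently every externally definable subset of $M^{\ext}$ is definable in $M^{\ext}$.
\end{fact}

\medskip\noindent
We now describe the contents of the sections.

Section \ref{sec: ext} is about which subgroups of an $\NIP$ group are externally definable. Nilpotent subgroups have externally definable nilpotent envelopes by work of Shelah, de Aldama and Milliet \cite{She,dA,Mil}, with defining formulas that depend on the nilpotency class. For normal subgroups we remove this dependence. This gives an $\NIP$ version of Wagner's theorem on the Fitting subgroup of a stable group \cite{Wag95}.

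\begin{thm*}[\ref{thm: envelope}, \ref{cor: Fitting}]
Let $G$ be a group definable in an $\NIP$ structure $M$. The Fitting subgroup of $G(M)$ is externally definable. In particular, naming it preserves $\NIP$.
\end{thm*}

The problem closing Section 4 of \cite{CPS} asks about $G^{00}$, the smallest type-definable subgroup of bounded index. If $G$ is definably amenable and $G/G^{00}$ is a Lie group, then $G^{00}$ is externally definable \cite[Remark 8.3]{HP}. The problem asks whether this extends to other $\NIP$ groups, at least in finite dp-rank, and whether naming $G^{00}$ preserves $\NIP$. Both answers are negative.

\begin{thm*}[\ref{thm: G00}]
There is a group $G$ of finite dp-rank such that $G/G^{00}$ is a circle and the expansion by a predicate for $G^{00}$ interprets arithmetic.
\end{thm*}

The remaining sections prove the main theorem. Section \ref{sec: class} is preparatory. We show there that the solvable subgroups of an $\NIP$ $n$-Engel group are nilpotent of bounded class. The only deep group theory that we use enters at this point, through a theorem of Wilson which rests on Zelmanov's work.

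Section \ref{sec: persistent} contains the main new argument. Consider elements which conjugate a large commuting set to a set commuting with it. The Engel identity produces many of them. We use $\NIP$ to show that the action of such an element on a given finite set can be frozen while the commuting set keeps growing. Repeating this gives:

\begin{thm*}[\ref{thm: class two}]
Let $G$ be an $\NIP$ $n$-Engel group in which every finite commuting set has non-abelian centralizer. Then $G$ has a non-abelian nilpotent subgroup.
\end{thm*}

Finally, in Section \ref{sec: Engel} we choose a minimal counterexample definable in $M^{\ext}$, and show that its centralizers are again counterexamples. The previous theorem then yields arbitrarily many non-abelian subgroups commuting with one another, which $\NIP$ forbids.

\subsection*{Notation}
Throughout, $T$ is a complete $\NIP$ theory with monster model $\M$, and $G$ is a definable group. We allow parameters and imaginary sorts. An \emph{$\NIP$ group} is a group definable in some $\NIP$ structure. Subgroups are not assumed to be definable.

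We write $x^{y}=y^{-1}xy$ and $[x,y]=x^{-1}x^{y}$, and put $[x,{}_{0}y]=x$ and $[x,{}_{i+1}y]=[[x,{}_{i}y],y]$. The same notation is used for subgroups. We will often use the identity
\begin{equation}\label{eq: conj}
u^{y}=u\,[y,u]^{-1}.
\end{equation}
The terms of the lower and upper central series of $L$ are $\gamma_{i}(L)$ and $Z_{i}(L)$. The normal closure of $B$ in $L$ is $B^{L}$. The Fitting subgroup $\Fit(L)$ is the union of the nilpotent normal subgroups of $L$, which form a directed family by Fitting's theorem. For $S\trianglelefteq L$ and $B\subseteq L$ we put
\[
C_{L}(B/S)=\{g\in L:[g,b]\in S\text{ for all }b\in B\}.
\]

\section{Externally definable subgroups}\label{sec: ext}

\subsection{Intersections and centralizers}

\begin{defn}
Let $L$ be a small subgroup of $G(\M)$ and $\phi(x,y)$ a formula. A \emph{$\phi$-subset} of $L$ is a set of the form $L\cap\phi(\M,b)$ with $b\in\M$. A \emph{$\phi$-subgroup} is a $\phi$-subset which is a subgroup.
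\end{defn}

By saturation, $S\subseteq L$ is a $\phi$-subset as soon as it agrees with some $\phi$-subset on each finite subset of $L$. The next lemma is the Baldwin--Saxl condition \cite{BS}, in the external form used in \cite[Section 4.1]{CPS}.

\begin{lem}\label{lem: BS}
For every $\phi(x,y)$ there is $k$ such that the following hold for every small $L\leq G(\M)$.
\begin{enumerate}
\item A finite intersection of $\phi$-subgroups of $L$ is the intersection of at most $k$ of them.
\item The intersection of any non-empty family of $\phi$-subgroups of $L$ is a $\phi'$-subgroup, where $\phi'=\bigwedge_{i<k}\phi(x,y_{i})$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S_{1},\ldots,S_{m}$ be $\phi$-subgroups, none of which contains the intersection of the others. Choose $a_{i}\in\bigcap_{j\neq i}S_{j}\setminus S_{i}$. Then $\prod_{i\in I}a_{i}\in S_{j}$ if and only if $j\notin I$, so $\NIP$ bounds $m$. This proves (1). On a finite subset of $L$, any intersection agrees with a finite subintersection, so (2) follows.
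\end{proof}

\begin{cor}\label{cor: width}
\begin{enumerate}
\item There is $k$ such that every finite subset of $G$ has a subset of size at most $k$ with the same centralizer. In particular there are no $a_{0},\ldots,a_{k},b_{0},\ldots,b_{k}\in G$ such that $a_{i}$ commutes with $b_{j}$ exactly when $i\neq j$.
\item For every $\phi$ there is a formula $\phi^{+}$ with the following property. If $L$ is small, $S$ is a normal $\phi$-subgroup of $L$ and $\emptyset\neq B\subseteq L$, then $C_{L}(B/S)$ is a $\phi^{+}$-subgroup of $L$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Lemma \ref{lem: BS} to the formulas $[x,z]=1$ and $\phi([x,z],y)$.
\end{proof}

We call the least $k\geq1$ as in (1) the \emph{width} of $G$. The following lemma is a form of the results on envelopes in \cite{She,dA,Mil}.

\begin{lem}\label{lem: closed}
Let $K$ be a group definable in $M^{\ext}$, identified with its set of points there.
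\begin{enumerate}
\item The centralizer of any subset of $K$ is definable in $M^{\ext}$.
\item Every nilpotent subgroup of $K$ is contained in a nilpotent subgroup definable in $M^{\ext}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Lemma \ref{lem: BS} and Fact \ref{fac: Shelah}. For (2), let $P\leq K$ be nilpotent and non-trivial, and argue by induction on its class. The group $K_{1}=C_{K}(Z(P))$ is definable and contains $P$, and $Z(P)\leq Z(K_{1})$. So the image of $P$ in $K_{1}/Z(K_{1})$ has smaller class, and lies in a definable nilpotent subgroup. The preimage of that subgroup in $K_{1}$ is as required.
\end{proof}

\subsection{The Fitting subgroup}

For normal subgroups $A,N,J$ of a group, the three subgroups lemma gives $[[A,J],N]\leq[[A,N],J]\,[A,[N,J]]$. By induction we obtain $[A,\gamma_{r}(J)]\leq[A,{}_{r}J]$, and also
\begin{equation}\label{eq: Leibniz}
[[A,{}_{l}J],N]\leq\prod_{a+b=l}\big[[A,[N,{}_{b}J]],{}_{a}J\big].
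\end{equation}

\begin{thm}\label{thm: envelope}
There is a formula $\sigma$ such that, for every small $L\leq G(\M)$, every nilpotent normal subgroup of $L$ is contained in a nilpotent normal $\sigma$-subgroup of $L$.
\end{thm}

\begin{proof}
Let $N\trianglelefteq L$ be nilpotent. Let $J$ be the intersection of all subgroups which contain $N$ and have the form $C_{L}(B)$ or $C_{L}(B/C_{L}(U))$, with $B,U\trianglelefteq L$. Then $N\leq J\trianglelefteq L$. By Corollary \ref{cor: width}(2) and Lemma \ref{lem: BS}, $J$ is a $\sigma$-subgroup for a formula $\sigma$ which depends on neither $L$ nor $N$. For all $B,U\trianglelefteq L$ we have:
\begin{enumerate}
\item[(a)] if $[B,N]=1$, then $[B,J]=1$;
\item[(b)] if $[[B,N],U]=1$, then $[[B,J],U]=1$.
\end{enumerate}

\begin{claim*}
If $B\trianglelefteq L$, $r\geq1$ and $[[B,N],{}_{r}J]=1$, then $[B,{}_{2r+2}J]=1$.
\end{claim*}

The group $\gamma_{r}(J)$ centralizes $[B,N]$, so by (b) it centralizes $A=[B,J]$. Consider (\ref{eq: Leibniz}) with $l=2r$. A factor with $b\geq r$ is trivial, because $[N,{}_{b}J]\leq\gamma_{r}(J)$. A factor with $b<r$ has $a>r$, and it is contained in $[[B,N],{}_{a}J]=1$. So $N$ centralizes $[A,{}_{2r}J]$. By (a) so does $J$, which proves the claim.

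Let $c$ be the class of $N$. Apply the claim successively to
\[
B=\gamma_{c}(N),\ \gamma_{c-1}(N),\ \ldots,\ N,\ L.
\]
We obtain $[L,{}_{r}J]=1$ for some $r$, so $J$ is nilpotent.
\end{proof}

\begin{cor}\label{cor: Fitting}
For every model $M$, the group $\Fit(G(M))$ is externally definable.
\end{cor}

\begin{proof}
By Theorem \ref{thm: envelope} it is a directed union of $\sigma$-subgroups of $G(M)$. So it agrees with a $\sigma$-subset on each finite set.
\end{proof}

If $T$ is stable, chains of $\sigma$-subsets are finite. In that case the Fitting subgroup is nilpotent and definable, and we recover the theorem of \cite{Wag95}.

\subsection{$G^{00}$}

This subsection is not used later. The example is a variant, with two circles in place of one, of an example of Conversano and Pillay \cite{CP}. We need two facts.

\begin{fact}\label{fac: example}
\begin{enumerate}
\item \cite{Asai,CP} The universal cover of $\SL_{2}(\R)$ is the central extension by $\Z$ given by a normalized semialgebraic $2$-cocycle $h$ with finite image.
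\item \cite{RSW} If $f$ is $C^{\infty}$ on a neighbourhood of $[-1,1]$, then $f=f_{1}+f_{2}$ on $[-1,1]$, where each $f_{i}$ is continuous and $(\R,+,\cdot,f_{i})$ is $o$-minimal.
\end{enumerate}
\end{fact}

\begin{thm}\label{thm: G00}
There is a group $G$ of finite dp-rank such that $G/G^{00}\cong\R/\Z$ and $(\M,G^{00})$ interprets arithmetic. In particular $G^{00}$ is not externally definable.
\end{thm}

\begin{proof}
Write $f(x)=e^{-1/x^{2}}\sin(\pi/x)$ as $f_{1}+f_{2}$, using Fact \ref{fac: example}(2). Let $\M=(R_{0},R_{1},R_{2})$ be a monster model of the theory of the disjoint union of $(\R,+,\cdot)$, $(\R,+,\cdot,f_{1})$ and $(\R,+,\cdot,f_{2})$. Each sort is $o$-minimal, so every definable set has finite dp-rank.

For $i=1,2$ let $\mathbb{T}_{i}$ be the interval $[0,1)$ of $R_{i}$, with addition modulo $1$. Fix an irrational real number $\theta\in(0,1)$. Let $G$ be $\SL_{2}(R_{0})\times\mathbb{T}_{1}\times\mathbb{T}_{2}$ with the multiplication
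\[
(g,a,b)(g',a',b')=\big(gg',\ a+a'+h(g,g')\theta,\ b+b'+h(g,g')\theta\big).
\]
The map $(g,a,b)\mapsto\st(a)-\st(b)$ is a homomorphism onto $\R/\Z$. Its kernel $G_{1}$ is type-definable, so $G^{00}\leq G_{1}$. We show that equality holds.

Let $\widetilde{S}$ be the central extension of $\SL_{2}(R_{0})$ by $\Z$ given by $h$. Its derived subgroup maps onto $\SL_{2}(R_{0})$. It also contains $\Z$, because the universal cover of $\SL_{2}(\R)$ is perfect. So $\widetilde{S}$ is perfect. A normal subgroup of $\widetilde{S}$ of bounded index maps onto $\SL_{2}(R_{0})$. It therefore has abelian quotient, and so equals $\widetilde{S}$.

Hence $G^{00}$ contains the image of the homomorphism $\widetilde{S}\to G$ given by $(g,m)\mapsto(g,m\theta,m\theta)$. It also contains $\mathbb{T}_{1}^{00}\times\mathbb{T}_{2}^{00}$, the group of infinitesimals. The standard part of $G^{00}\cap(\mathbb{T}_{1}\times\mathbb{T}_{2})$ is a closed subgroup of $(\R/\Z)^{2}$ containing $(\theta,\theta)$, so it contains the diagonal. Thus $G^{00}=G_{1}$.

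In $(\M,G^{00})$ the relation $\st(a)=\st(b)$ on $\mathbb{T}_{1}\times\mathbb{T}_{2}$ is definable. It defines the infinitesimals of $R_{1}$ and $R_{2}$. So both residue fields are interpretable, together with the functions induced on them by $f_{1}$ and $f_{2}$. Both fields are copies of $\R$. The relation identifies their unit intervals, and this identification extends definably to the fields. So $(\R,+,\cdot,f|_{[0,1]})$ is interpretable. The zeros of $f$ in $(0,1]$ are the numbers $1/m$, so this structure defines $\Z$. The last assertion follows from Fact \ref{fac: Shelah}.
\end{proof}

\section{Solvable subgroups of Engel groups}\label{sec: class}

\subsection{Solvable subgroups are nilpotent}

The central step of the next proof parallels the treatment of commutative nilrings in \cite{DDT}.

\begin{lem}\label{lem: module}
Let $\Gamma$ be an $n$-Engel subgroup of $G$. Let $A$ be an abelian normal subgroup of $\Gamma$ such that $\Gamma/C_{\Gamma}(A)$ is nilpotent. Then $[A,{}_{l}\Gamma]=1$ for some $l$.
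\end{lem}

\begin{proof}
We use induction on the class of $\Gamma/C_{\Gamma}(A)$, the case of class $0$ being trivial. Write $A$ additively, as a right module over the ring $\Lambda\subseteq\operatorname{End}(A)$ generated by $\Gamma$. We have $(g-1)^{n}=0$ for all $g\in\Gamma$.

\begin{claim*}
Let $\mathfrak{b}$ be a nilpotent ideal of $\Lambda$ generated by central elements, and let $\mathfrak{a}$ be a non-nilpotent ideal. Then there is a submodule $B$ such that $B\mathfrak{b}=0$ and $B\mathfrak{a}^{l}\neq0$ for all $l$.
\end{claim*}

Take $j\geq0$ maximal such that $A\mathfrak{b}^{j}\mathfrak{a}^{l}\neq0$ for all $l$. Take $m$ with $A\mathfrak{b}^{j+1}\mathfrak{a}^{m}=0$. Since $\mathfrak{a}\mathfrak{b}=\mathfrak{b}\mathfrak{a}$, the submodule $B=A\mathfrak{b}^{j}\mathfrak{a}^{m}$ proves the claim.

Let $Z\leq\Gamma$ be the preimage of the centre of $\Gamma/C_{\Gamma}(A)$. Let $\mathfrak{z}_{e}$ be the ideal generated by the central elements $(z-1)^{e}$, for $z\in Z$. Then $\mathfrak{z}_{n}=0$.

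Suppose that for some $e\geq1$ the ideal $\mathfrak{z}_{e+1}$ is nilpotent and $\mathfrak{z}_{e}$ is not. Let $k$ be the width of $G$. The claim gives $a\in A$ and $z_{0},\ldots,z_{k}\in Z$ such that
\[
a\,\mathfrak{z}_{e+1}=0\qquad\text{and}\qquad a\prod_{j\leq k}(z_{j}-1)^{e}\neq0.
\]
Put $a_{i}=a\prod_{j\neq i}(z_{j}-1)^{e}$. Then $z_{j}$ fixes $a_{i}$ exactly when $i\neq j$, contradicting Corollary \ref{cor: width}(1). So $\mathfrak{z}_{1}$ is nilpotent.

Let $\mathfrak{a}$ be the ideal generated by all $g-1$, for $g\in\Gamma$. If $\mathfrak{a}$ is not nilpotent, the claim gives a submodule $B$ which is centralized by $Z$ and on which $\Gamma$ does not act nilpotently. This contradicts the inductive hypothesis.
\end{proof}

\begin{prop}\label{prop: solvable}
A solvable $n$-Engel subgroup of an $\NIP$ group is nilpotent.
\end{prop}

\begin{proof}
We use induction on the derived length, for all $\NIP$ groups at once. Let $\Gamma\leq G(M)$ be solvable, $n$-Engel and non-trivial. Let $\Gamma_{0}$ be the last non-trivial term of its derived series.

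By Lemma \ref{lem: closed}, the abelian group $A_{0}=Z(C_{G(M)}(\Gamma_{0}))$ is definable in $M^{\ext}$. It contains $\Gamma_{0}$ and is normalized by $\Gamma$. Put $A=\Gamma\cap A_{0}$. Then $\Gamma/A$ has smaller derived length and embeds in the $\NIP$ group $N_{G(M)}(A_{0})/A_{0}$. So $\Gamma/A$ is nilpotent, and Lemma \ref{lem: module} shows that $\Gamma$ is nilpotent.
\end{proof}

\subsection{Dense subgroups}

We approximate an invariant measure by a finite average, as in \cite[Section 2]{CPS}. The resulting points generate a group which behaves like a Zariski dense subgroup.

\begin{fact}[\cite{VC}]\label{fac: VC}
For all $d$ and $\varepsilon>0$ there is $N$ with the following property. Let $\mu$ be a probability measure on a finite set, and let $\mathcal{F}$ be a family of subsets of VC-dimension at most $d$. Then there are points $x_{1},\ldots,x_{N}$ such that $\big|\mu(Y)-\frac{1}{N}|\{j:x_{j}\in Y\}|\big|\leq\varepsilon$ for all $Y\in\mathcal{F}$.
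\end{fact}

\begin{lem}\label{lem: dense}
Let $H$ be a small amenable subgroup of $G(\M)$, and let $\Phi$ be a finite set of formulas. There is a finitely generated $X\leq G(\M)$, satisfying every identity of $H$, such that the following hold for $L=\langle H,X\rangle$ and all $\phi\in\Phi$.
\begin{enumerate}
\item A $\phi$-subgroup of $L$ which contains $X$ is equal to $L$.
\item A $\phi$-subgroup of $L$ which is normalized by $X$ is normal in $L$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal{F}$ be the family of all right translates of the sets
\[
\{z\in G:\phi(z,b)\}\quad\text{and}\quad\{z\in G:\phi(e^{z},b)\}\qquad(\phi\in\Phi,\ b\in\M,\ e\in G).
\]
It has finite VC-dimension. Let $N$ be given by Fact \ref{fac: VC} for $\varepsilon=1/10$. We look for $x_{1},\ldots,x_{N}$ satisfying the following condition for every $h\in H$:
\begin{itemize}
\item[$(*)_{h}$] if $Y\in\mathcal{F}$ contains every $x_{j}$, then $x_{j}h\in Y$ for more than $N/2$ values of $j$.
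\end{itemize}
This is a first-order condition over $h$.

Given a finite $H_{0}\subseteq H$, choose a finite non-empty $F\subseteq H$ with $|Fh\setminus F|\leq|F|/10$ for all $h\in H_{0}$. Choose $x_{1},\ldots,x_{N}\in F$ approximating the uniform measure $\mu$ on $F$. If $Y$ contains every $x_{j}$, then $\mu(Y)\geq9/10$. So $\mu(Yh^{-1})\geq8/10$, and at least $7N/10$ of the $x_{j}$ lie in $Yh^{-1}$. Thus $(*)_{h}$ holds for $h\in H_{0}$.

By compactness there are $x_{1},\ldots,x_{N}\in G(\M)$ satisfying $(*)_{h}$ for all $h\in H$, and such that $X=\langle x_{1},\ldots,x_{N}\rangle$ satisfies the identities of $H$.

(1) Let $S\supseteq X$ be a $\phi$-subgroup of $L$, and let $h\in H$. Then $x_{j}h\in S$ for some $j$, so $h\in S$.

(2) Let $E$ be a $\phi$-subgroup of $L$ normalized by $X$, and let $h\in H$. It is enough to show that $E^{h}\subseteq E$. Put $E_{j}=\{e\in E:e^{x_{j}h}\in E\}$. By $(*)_{h}$, each element of $E$ lies in more than half of the subgroups $E_{j}$.

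Suppose that $E^{h}\not\subseteq E$. Since $E^{x_{j}}=E$, every $E_{j}$ is then a proper subgroup of $E$. Choose $e_{j}\in E\setminus E_{j}$. As in \cite{BLS}, consider the random product $e_{1}^{\varepsilon_{1}}\cdots e_{N}^{\varepsilon_{N}}$, where the $\varepsilon_{i}\in\{0,1\}$ are independent and uniform. It lies in a given $E_{j}$ with probability at most $1/2$. Indeed, if $i$ is the last index with $e_{i}\notin E_{j}$ and the other exponents are fixed, then at most one value of $\varepsilon_{i}$ puts the product in $E_{j}$. So some element of $E$ lies in at most half of the $E_{j}$, a contradiction.
\end{proof}

\subsection{Bounding the nilpotency class}

\begin{fact}[\cite{Wil}]\label{fac: Wilson}
A finitely generated residually finite $n$-Engel group is nilpotent.
\end{fact}

Apply this to the free $d$-generator $n$-Engel group modulo the intersection of its lower central series. That quotient is finitely generated and residually nilpotent, hence residually finite. We obtain a bound $c(n,d)$ on the class of all $d$-generator nilpotent $n$-Engel groups.

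\begin{prop}\label{prop: bounded}
If $G$ is $n$-Engel, then there is $c$ such that every solvable subgroup of $G$ is nilpotent of class at most $c$.
\end{prop}

\begin{proof}
By Proposition \ref{prop: solvable} it is enough to bound the class of nilpotent subgroups. Suppose that there is no bound. By compactness there is a countable non-nilpotent $H\leq G(\M)$ in which every $d$-generator subgroup has class at most $c(n,d)$, for every $d$. Being locally nilpotent, $H$ is amenable.

Let $\sigma$ be given by Theorem \ref{thm: envelope}. Let $X$ and $L$ be given by Lemma \ref{lem: dense} for $\Phi=\{\sigma,\sigma^{+}\}$. Since $X$ is finitely generated and satisfies the identities of $H$, it is nilpotent. Let $X=X_{0}\geq X_{1}\geq\cdots\geq X_{s}=1$ be its derived series. We show by downward induction that each $X_{i}^{L}$ is nilpotent.

Assume that $X_{i+1}^{L}$ is nilpotent, and let $S$ be a nilpotent normal $\sigma$-subgroup of $L$ containing it. Then $E=C_{L}(X_{i}/S)$ is a $\sigma^{+}$-subgroup which contains $X_{i}$ and is normalized by $X$. So $E$ is normal in $L$. It follows that $X_{i}^{L}$ is contained in both $E$ and $C_{L}(E/S)$, so it is abelian modulo $S$. Hence $X_{i}^{L}$ is solvable, and it is nilpotent by Proposition \ref{prop: solvable}.

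In particular $X$ lies in a nilpotent $\sigma$-subgroup of $L$. By Lemma \ref{lem: dense}(1) that subgroup is $L$. So $H$ is nilpotent, a contradiction.
\end{proof}

\section{Persistent sets and nilpotent subgroups of class two}\label{sec: persistent}

In this section $G$ stands for $G(M)$, where $M$ is an arbitrary model. We write $C(\cdot)$ for centralizers in $G$, and $k$ for the width of $G$.

\begin{defn}
A \emph{clique} is a finite set of pairwise commuting elements of $G$. For a clique $D$, put
\[
\Theta(D)=\{y\in G:D\cup D^{y}\text{ is a clique}\}.
\]
A set $Y\subseteq G$ is \emph{persistent over} a clique $E$ if $Y\cap\Theta(D)\neq\emptyset$ for every clique $D\supseteq E$.
\end{defn}

\subsection{Existence of persistent sets}

The Engel identity provides persistent sets whose elements act non-trivially on a fixed clique.

\begin{lem}\label{lem: existence}
Assume that $G$ is $n$-Engel. Let $R$ be a clique such that $C(R)$ is not abelian. Then there is a clique $P\supseteq R$ such that $C(R)\setminus C(P)$ is persistent over $P$.
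\end{lem}

\begin{proof}
Suppose not. Choose $b\in C(R)$ which is not central in $C(R)$, and put $R_{1}=R\cup\{b\}$. By assumption we can choose cliques $R_{1}\subseteq R_{2}\subseteq\cdots\subseteq R_{m}$, with $m=kn+1$, such that
\begin{equation}\label{eq: kill}
C(R)\cap\Theta(R_{l})\subseteq C(R_{l-1})\qquad(2\leq l\leq m).
\end{equation}
Choose $u_{1},\ldots,u_{k}\in R_{m}$ with the same centralizer as $R_{m}$, and put $B_{s}=R\cup\{u_{1},\ldots,u_{s}\}$. We prove by downward induction on $s$ that
\[
C(B_{s})\subseteq C(R_{sn+1}).
\]
This holds for $s=k$. For $s=0$ it says that $C(R)$ centralizes $b$, which is the desired contradiction.

Assume it for some $s\geq1$, and write $j=sn+1$ and $u=u_{s}$. Let $y\in C(B_{s-1})$, and put $y_{i}=[y,{}_{i}u]$. Since $u$ centralizes $B_{s-1}$, so does every $y_{i}$.

\begin{claim*}
If $2\leq l\leq j$ and $y_{i+1}\in C(R_{l})$, then $y_{i}\in C(R_{l-1})$.
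\end{claim*}

By (\ref{eq: conj}), the element $u^{y_{i}}=uy_{i+1}^{-1}$ centralizes $R_{l}$. So does the set $B_{s-1}^{y_{i}}=B_{s-1}\subseteq R_{m}$. Therefore
\[
R_{l}\subseteq C(B_{s}^{y_{i}})=C(B_{s})^{y_{i}}\subseteq C(R_{j})^{y_{i}}\subseteq C(R_{l}^{y_{i}}).
\]
So $y_{i}\in C(R)\cap\Theta(R_{l})$, and the claim follows from (\ref{eq: kill}).

Now $y_{n}=1$ lies in $C(R_{j})$. Applying the claim $n$ times gives $y=y_{0}\in C(R_{j-n})$, which completes the induction.
\end{proof}

\subsection{Freezing the action on a clique}

Different cliques $D$ may require unrelated elements of a persistent set $Y$. We show that, for a suitable $Y$, these elements can be chosen to act in the same way on a given clique. Note that the coset $C(E)y$ consists of the elements which act on $E$ as $y$ does. The following lemma holds in every $\NIP$ group.

\begin{lem}\label{lem: freezing}
Let $R_{0}$ be a clique. Let $\mathcal{Y}$ be a collection of pairs $(E,Y)$, where $E$ is a clique and $Y$ is persistent over $E$. Assume that for every clique $R\supseteq R_{0}$ there is $(E,Y)\in\mathcal{Y}$ with $R\subseteq E$ and $Y\subseteq C(R)$.

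Then there are $(E,Y)\in\mathcal{Y}$, an element $y\in Y$ and a clique $E'\supseteq E\cup E^{y}$ such that $C(E)y$ is persistent over $E'$.
\end{lem}

\begin{proof}
Suppose not, and let $m$ be arbitrary. Put $E_{0}=R_{0}$. For $r=1,\ldots,m$ choose $(E_{r},Y_{r})\in\mathcal{Y}$ with
\[
E_{r-1}\subseteq E_{r}\qquad\text{and}\qquad Y_{r}\subseteq C(E_{r-1}).
\]

We now go through the indices in the opposite order, choosing elements $y_{r}$ and cliques $E_{m}=D_{m}\subseteq D_{m-1}\subseteq\cdots\subseteq D_{0}$. Suppose that $r\geq1$ and that $D_{r}$ has been chosen. Since $D_{r}\supseteq E_{r}$, there is $y_{r}\in Y_{r}\cap\Theta(D_{r})$. Then $D_{r}\cup D_{r}^{y_{r}}$ is a clique containing $E_{r}\cup E_{r}^{y_{r}}$. By assumption $C(E_{r})y_{r}$ is not persistent over it. So there is a clique $D_{r-1}$ such that
\begin{equation}\label{eq: dead}
D_{r}\cup D_{r}^{y_{r}}\subseteq D_{r-1}\qquad\text{and}\qquad C(E_{r})y_{r}\cap\Theta(D_{r-1})=\emptyset.
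\end{equation}

For $I\subseteq\{1,\ldots,m\}$, let $g_{I}$ be the product of the $y_{r}$ with $r\in I$, in decreasing order of $r$. Consider the following condition on $g\in G$:
\begin{itemize}
\item[$(\dagger)_{r}$] there is $x\in C(E_{r})$ such that $D_{r-1}^{xg}$ centralizes $D_{0}$.
\end{itemize}

\begin{claim*}
The element $g_{I}$ satisfies $(\dagger)_{r}$ if and only if $r\notin I$.
\end{claim*}

Let $p$ be the product of the factors of $g_{I}$ with index greater than $r$, and $q$ the product of those with index less than $r$. For $j>r$ we have $y_{j}\in C(E_{j-1})\subseteq C(E_{r})$, so $p\in C(E_{r})$. The inclusions in (\ref{eq: dead}) give $D_{r-1}^{q}\subseteq D_{0}$.

If $r\notin I$, then $g_{I}=pq$. Since $D_{0}$ is a clique, $x=p^{-1}$ witnesses $(\dagger)_{r}$.

If $r\in I$, then $g_{I}=py_{r}q$. Suppose that $x$ witnesses $(\dagger)_{r}$, and put $y=xpy_{r}\in C(E_{r})y_{r}$. Then $D_{r-1}^{yq}$ centralizes $D_{0}$, and in particular it centralizes $D_{r-1}^{q}$. Conjugating by $q^{-1}$, we get $y\in\Theta(D_{r-1})$. This contradicts (\ref{eq: dead}), and the claim is proved.

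Finally, $(\dagger)_{r}$ depends only on the centralizers of $E_{r}$, $D_{r-1}$ and $D_{0}$. Each of these is the centralizer of $k$ elements. So every $(\dagger)_{r}$ is an instance of the single formula
\[
\psi(g;\bar{e},\bar{d},\bar{d}')=\exists x\in G\ \Big(\bigwedge_{i<k}[x,e_{i}]=1\ \wedge\bigwedge_{i,j<k}[d_{i}^{xg},d_{j}']=1\Big).
\]
As $m$ was arbitrary, the claim shows that $\psi$ has $\IP$, a contradiction.
\end{proof}

\subsection{Long commuting orbits}

\begin{thm}\label{thm: class two}
Assume that $G$ is $n$-Engel and that no clique has abelian centralizer. Then there are $a,b\in G$ such that $[a,b]$ is non-trivial and commutes with both $a$ and $b$.
\end{thm}

\begin{proof}
Let $R$ be a clique. Call $(E,Y)$ an \emph{$h$-pair over $R$} if:
\begin{itemize}
\item $E\supseteq R$ is a clique, and $Y\subseteq C(R)$ is persistent over $E$;
\item there is $P\subseteq E$ such that, for every $y\in Y$, we have $y\notin C(P)$ and $P^{y^{i}}\subseteq E$ for $0\leq i\leq h$.
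\end{itemize}
An $h$-pair over $R$ is also an $h$-pair over every subset of $R$.

We show by induction on $h$ that there is an $h$-pair over every clique. For $h=0$ this is Lemma \ref{lem: existence}. Assume it for $h$, and fix a clique $R_{0}$. The collection of $h$-pairs over $R_{0}$ satisfies the hypothesis of Lemma \ref{lem: freezing}. We obtain an $h$-pair $(E,Y)$ over $R_{0}$, an element $y\in Y$ and a clique $E'\supseteq E\cup E^{y}$ over which $C(E)y$ is persistent.

Let $P$ witness that $(E,Y)$ is an $h$-pair, and let $y'\in C(E)y$. Then $y'$ acts on $E$ as $y$ does. So it centralizes $R_{0}$ and does not centralize $P$. Since $P^{y^{i}}\subseteq E$ for $i\leq h$, we also have
\[
P^{(y')^{i}}=P^{y^{i}}\subseteq E\cup E^{y}\subseteq E'\qquad(0\leq i\leq h+1).
\]
Thus $(E',C(E)y)$ is an $(h+1)$-pair over $R_{0}$, and the induction is complete.

Take an $(n-1)$-pair. A persistent set is non-empty, so we obtain $v,b\in G$ such that $v^{b}\neq v$ and $v,v^{b},\ldots,v^{b^{n-1}}$ commute pairwise. Put $v_{j}=[v,{}_{j}b]$. Then $v_{j}\in\langle v,v^{b},\ldots,v^{b^{j}}\rangle$, so $v_{0},\ldots,v_{n-1}$ commute pairwise. Also $v_{1}\neq1$ and $v_{n}=1$. Let $j$ be maximal with $v_{j}\neq1$, and put $a=v_{j-1}$. Then $[a,b]=v_{j}$ is non-trivial and commutes with $a$ and $b$.
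\end{proof}

\section{The Engel conjecture}\label{sec: Engel}

\begin{thm}\label{thm: main}
Every $n$-Engel group definable in an $\NIP$ theory is nilpotent.
\end{thm}

The proof occupies the next three subsections. Suppose that there is a counterexample, definable in a model $M$. From now on ``definable'' means definable in $M^{\ext}$, and we identify definable groups with their points in $M^{\ext}$. By Fact \ref{fac: Shelah}, all such groups are $\NIP$.

\subsection{A minimal counterexample}

Let $K$ be a definable $n$-Engel group. By Proposition \ref{prop: bounded}, its solvable subgroups are nilpotent of bounded class. Let $c(K)$ be the largest class that occurs. We record two consequences.

\begin{itemize}
\item Every nilpotent subgroup of $K$ lies in a maximal one. A maximal nilpotent subgroup $H$ is definable, by Lemma \ref{lem: closed}. It is also self-normalizing, because $\langle H,g\rangle$ is solvable whenever $g$ normalizes $H$.
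\item The group $\Fit(K)$ is nilpotent. It is definable by Corollary \ref{cor: Fitting} and Fact \ref{fac: Shelah}. The quotient $K/\Fit(K)$ has trivial Fitting subgroup, because the preimage of a nilpotent normal subgroup is solvable.
\end{itemize}

So there are non-trivial definable $n$-Engel groups with trivial Fitting subgroup. Among them choose $G$ with $c=c(G)$ minimal. Call a subgroup of $G$ \emph{large} if it is definable and not nilpotent. In particular $G$ is large.

\begin{lem}\label{lem: Fit centralizer}
If $K\leq G$ is large, then so is $C_{K}(\Fit(K))$.
\end{lem}

\begin{proof}
By the minimality of $c$, the group $K/\Fit(K)$ has a nilpotent subgroup of class at least $c$. Its preimage $P$ is a solvable subgroup of $G$, so it is nilpotent of class at most $c$. Hence $\gamma_{c}(P)$ is central in $P$ and is not contained in $\Fit(K)$. Thus $C_{K}(\Fit(K))$ is a normal subgroup of $K$ not contained in $\Fit(K)$. So it is not nilpotent.
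\end{proof}

\subsection{Centralizers are large}

The next proof adapts Baer's intersection argument \cite{Baer}. Induction along an upper central series takes the place of the chain condition.

\begin{lem}\label{lem: one element}
If $K\leq G$ is large and $u\in K$, then $C_{K}(u)$ is large.
\end{lem}

\begin{proof}
Suppose that $C_{K}(u)$ is nilpotent. If $D\leq K$ is a definable nilpotent subgroup containing $u$, then $N_{K}(D)$ is nilpotent. Otherwise $N_{K}(D)$ would be large with $u$ in its Fitting subgroup, and Lemma \ref{lem: Fit centralizer} would show that $C_{K}(u)$ is large.

Let $H_{1}$ be a maximal nilpotent subgroup of $K$ containing $C_{K}(u)$. Pick $g\in K\setminus H_{1}$, and let $y$ be the last term of the sequence $g,[g,u],\ldots,[g,{}_{n}u]=1$ which lies outside $H_{1}$. Then $[y,u]\in H_{1}$, so $u^{y}\in H_{1}$ by (\ref{eq: conj}). Thus $H=H_{1}^{y^{-1}}$ is a maximal nilpotent subgroup of $K$ containing $u$. It is different from $H_{1}$, since $H_{1}$ is self-normalizing.

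We construct maximal nilpotent subgroups $H_{j}\neq H$ of $K$, each containing $u$ and $Z_{j}(H)$. The group $H_{1}$ qualifies, because $Z(H)\leq C_{K}(u)$. Given $H_{j}$, put $D=H\cap H_{j}$. By the first paragraph, $N_{K}(D)$ lies in a maximal nilpotent subgroup $H_{j+1}$ of $K$. Since $Z_{j}(H)\leq D$, the group $Z_{j+1}(H)$ normalizes $D$, so it lies in $H_{j+1}$. Since $D$ is a proper subgroup of the nilpotent group $H_{j}$, some element of $H_{j}\setminus H$ normalizes $D$. So $H_{j+1}\neq H$.

For $j=c$ we get $H\leq H_{j}$ and $H\neq H_{j}$. This contradicts the maximality of $H$.
\end{proof}

\begin{lem}\label{lem: pair}
Let $K\leq G$ be large. Let $a,b\in K$ be such that $[a,b]$ commutes with $a$ and $b$. Then $C_{K}(a,b)$ is large.
\end{lem}

\begin{proof}
By Lemma \ref{lem: one element}, the group $K_{1}=C_{K}([a,b])$ is large. It contains $a$ and $b$. By the same lemma, $K_{2}=C_{K_{1}}(a)$ is large. The definable group
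\[
K_{3}=\{g\in K_{1}:[a,g]\in Z(K_{1})\}
\]
contains $K_{2}$ and $b$, so $C_{K_{3}}(b)$ is large as well.

The map $g\mapsto[a,g]$ is a homomorphism from $C_{K_{3}}(b)$ to the abelian group $Z(K_{1})$, and its kernel is contained in $C_{K}(a,b)$. If $C_{K}(a,b)$ were nilpotent, then $C_{K_{3}}(b)$ would be solvable, hence nilpotent.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}

Let $K\leq G$ be large. Applying Lemma \ref{lem: one element} repeatedly, we see that every clique of $K$ has large centralizer in $K$. So Theorem \ref{thm: class two} applies to $K$. It gives non-commuting $a,b\in K$ such that $[a,b]$ commutes with both. By Lemma \ref{lem: pair}, the group $C_{K}(a,b)$ is again large.

Starting from $K_{0}=G$, we can therefore choose non-commuting $a_{i},b_{i}\in K_{i}$ and large subgroups $K_{i+1}=C_{K_{i}}(a_{i},b_{i})$, for all $i<\omega$. Then $a_{i}$ commutes with $b_{j}$ exactly when $i\neq j$. This contradicts Corollary \ref{cor: width}(1). \qed

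\subsection{Consequences and questions}

A group is \emph{Engel} if for all $x,y$ there is $n$ with $[x,{}_{n}y]=1$.

\begin{cor}
\begin{enumerate}
\item An Engel group definable in an $\omega$-saturated $\NIP$ structure is nilpotent.
\item Fix $n$ and a function $d$ from the partitioned formulas of the language of groups to $\omega$. There are $c$ and a finite set $\Delta$ of formulas with the following property. Every $n$-Engel group in which each $\phi\in\Delta$ has VC-dimension at most $d(\phi)$ is nilpotent of class at most $c$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), saturation makes the group $n$-Engel for some $n$. If (2) failed, an ultraproduct of counterexamples would be $n$-Engel, $\NIP$ and not nilpotent.
\end{proof}

\begin{example}
Saturation is needed in (1). Let $\mathcal{O}$ be the valuation ring of the Hahn field $\mathbb{C}((t^{\mathbb{Q}}))$, with maximal ideal $\mathfrak{m}$. The kernel of $\SL_{2}(\mathcal{O}/t\mathcal{O})\to\SL_{2}(\mathcal{O}/\mathfrak{m})$ is an $\NIP$ group. It is the union of the congruence subgroups of levels $t^{1/m}$. These are nilpotent of unbounded class, so the kernel is Engel and not nilpotent.
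\end{example}

Our proof needs the Engel identity on the whole of a definable group. Indeed, Lemma \ref{lem: freezing} quantifies over the group, and Theorem \ref{thm: class two} applies the identity to the element so obtained. We have not settled the first two questions below. The third is what Theorem \ref{thm: G00} leaves of the problem in \cite{CPS}.

\begin{problem}
\begin{enumerate}
\item Let $u$ be an element of an $\NIP$ group $G$ such that $[g,{}_{n}u]=1$ for all $g\in G$. Does $u$ lie in $\Fit(G)$? This holds for stable groups \cite{Wag99}.
\item Is every $n$-Engel subgroup of an $\NIP$ group nilpotent, even if it is not externally definable?
\item Does naming $G^{00}$ preserve $\NIP$ when $G$ is definably amenable and of finite dp-rank?
\end{enumerate}
\end{problem}

\end{document}
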